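\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\ee}{\mathbf e}
\newcommand{\NN}{\mathbf N}
\newcommand{\nn}{\mathbf n}
\newcommand{\HH}{\mathcal H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Positive eigenvalues of Dunkl--Schr\"odinger operators]
{Positive eigenvalues and scattering for Dunkl--Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact Lebesgue exponent at which the Dunkl--Schr\"odinger
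operator $L=-\Delta_k+V$ on $\R^N$, $N\geq2$, can acquire a positive
eigenvalue. The root system is arbitrary, provided that the roots of positive
multiplicity span $\R^N$. The exponent is $s_*=(\NN+1)/2+\gamma$, where $\NN$
is the homogeneous dimension and $\gamma>0$ is the least total multiplicity of
the mirrors that miss a nonzero point. Potentials in $L^s(dw)$,
$\NN/2<s\leq s_*$, produce no positive eigenvalues; they may be complex and
need not be reflection-invariant. In the other direction, we construct a
smooth real potential which lies in $L^s(dw)$ for every $s>s_*$ and has an
embedded eigenvalue. For real potentials and $\NN/2<s<s_*$, we prove that the
wave operators are complete and that the positive spectrum is purely
absolutely continuous.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the positive spectrum of the operator
\[
 L=-\Delta_k+V
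\]
on $\R^N$, $N\geq2$. The Dunkl Laplacian $\Delta_k$ is built from a root system
$R$, with reflection group $G$, and a $G$-invariant multiplicity $k\geq0$. The
measure and the homogeneous dimension are
\[
 dw(\x)=\prod_{\alpha\in R}|\la\x,\alpha\ra|^{k(\alpha)}\,d\x,
 \qquad
 \NN=N+\sum_{\alpha\in R}k(\alpha).
\]
On $G$-invariant functions, $-\Delta_k$ is conjugate to the rational
Calogero--Moser Hamiltonian. We ask for which $s$ a potential $V\in L^s(dw)$ can
create an eigenvalue inside the continuous spectrum $[0,\infty)$, and for which
$s$ the positive part of $L$ is unitarily equivalent to $-\Delta_k$.

For the Euclidean Laplacian the answer is known. Kato~\cite{Kato} excluded
positive eigenvalues when $V(\x)=o(\|\x\|^{-1})$. Ionescu and Jerison~\cite{IJ}
did so for $V\in L^{N/2}$, and Koch and Tataru~\cite{KT} reached
$V\in L^{(N+1)/2}$. An example from~\cite{IJ}, simplified in~\cite{FS} and
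related to Knapp's example in~\cite{Cuenin}, shows that $(N+1)/2$ is optimal.
Scattering theory for Lebesgue potentials is due to Goldberg and
Schlag~\cite{GS} and to Ionescu and Schlag~\cite{IS}.

Work on Dunkl--Schr\"odinger operators has mostly dealt with $V\geq0$. Their
basic properties were established by Amri and Hammi~\cite{AH}. For reverse
H\"older potentials, Hejna~\cite{Hejna} proved a Fefferman--Phong inequality,
and Hejna-\L y\.zwa and Mukherjee~\cite{HM} obtained resolvent kernel bounds and
$L^p$ estimates. At positive energies, restriction theorems for the Dunkl
transform go back to Dai and Ye~\cite{DY}. Gao, Song and Zhang~\cite{GSZ}
recently proved uniform estimates for the free resolvent, in a range that
corresponds to $\NN/2\leq s\leq(\NN+1)/2$. We know of no earlier result on
embedded eigenvalues or asymptotic completeness for Dunkl operators with
Lebesgue potentials.

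The exponents in~\cite{HM} and~\cite{GSZ} are the Euclidean ones, with $N$
replaced by $\NN$. This suggests the threshold $(\NN+1)/2$, but the true
threshold is larger. Put
\begin{equation}\label{eq:gamma}
 \gamma=\frac12\min_{\x\neq0}
 \sum_{\alpha\in R,\ \la\alpha,\x\ra\neq0}k(\alpha),
 \qquad
 \nn=\NN-2\gamma,
 \qquad
 s_*=\frac{\NN+1}2+\gamma .
\end{equation}
The number $\nn\geq N$ is the largest local dimension of $dw$ away from the
origin. We assume throughout that $\gamma>0$, which means that the roots with
$k(\alpha)>0$ span $\R^N$. This is the case for every irreducible root system of
rank $N$ with $k\not\equiv0$. For instance, $\gamma=Nk$ for $A_N$, and
$\gamma=\min_jk_j$ for $G=\mathbb Z_2^N$.

We prove three results.
\begin{enumerate}
 \item \textbf{Absence of positive eigenvalues.}
 Let $V\in L^s(dw)$ be complex-valued, where
 \[
  \nn/2<s\leq s_* .
 \]
 By Corollary~\ref{cor:absence}, the equation $Lu=\lambda^2u$, $\lambda>0$, has
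 no nonzero weak solution in $L^2(dw)$. The endpoint $s=s_*$ is included, and
 $V$ is subject to no symmetry or smallness condition.

 \item \textbf{Asymptotic completeness.}
 Let $V\in L^s(dw)$ be real, where $\NN/2<s<s_*$. By
 Theorem~\ref{thm:scattering}, the wave operators
 \[
  W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itL}e^{it\Delta_k}
 \]
 exist and map $L^2(dw)$ onto the spectral subspace of $L$ for $(0,\infty)$. In
 particular, $L$ has no singular spectrum in $(0,\infty)$.

 \item \textbf{Optimality of the exponent.}
 For every $R$ and $k$ as above, Theorem~\ref{thm:example} provides a smooth,
 real, $G$-invariant potential
 \[
  V\in\bigcap_{s>s_*}L^s(dw)
 \]
 for which $1$ is an eigenvalue of $L$.
\end{enumerate}
Two cases are not treated. One is $\gamma=0$, where $\R^N$ has a Euclidean
factor and our method does not apply to $V\in L^s(dw)$. The other is asymptotic
completeness at $s=s_*$.

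Neither half of the Euclidean argument carries over directly. The parametrix
in~\cite{KT} is microlocal and requires $C^2$ coefficients, whereas $\Delta_k$
is nonlocal and is singular on mirrors that extend to infinity. The example
in~\cite{IJ} modulates a single standing plane wave with an explicit nodal set.
In the Dunkl setting the mirrors split such a wave into many, and no formula for
the Dunkl kernel is available in general.

For the positive results we keep the plan of Koch and Tataru. The passage to the
cylinder, the $L^2$ Carleman estimates, the localization scale and the use of
local parametrices on top of a global $L^2$ estimate all follow~\cite{KT}. We
replace their microlocal construction by an operator inequality
(Lemma~\ref{lem:commutator}), obtained from the multiplier $\arctan(S/m)$. Its
norms are modelled on those of Haberman and Tataru~\cite{HT} and of Caro and
Rogers~\cite{CR}. The only harmonic analysis needed is then Tomas's
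argument~\cite{Tomas}, applied to the stabilizers of nonzero points. This is the
source of the gain $\gamma$; a related gain for symmetric Euclidean functions
was found by Mandel and Oliveira e Silva~\cite{MO}. The scattering argument
follows Agmon~\cite{Agmon}.

For the example we separate variables in parabolic coordinates, in the formal
dimension $\NN$, and average with respect to R\"osler's measure. This gives a
square-integrable function that solves the free equation \emph{exactly} outside
finitely many paraboloids. Only the behaviour of the Dunkl kernel near one ray
is needed. We obtain it from a radial differential system, in the spirit of
R\"osler and de Jeu~\cite{RJ}.

\section{Preliminaries}

\subsection{Dunkl operators and the Dunkl kernel}

General references are \cite{Dunkl,deJeu,DX}. Roots are normalized by
$\|\alpha\|^2=2$, and $\sigma_\alpha$ is the reflection in $\alpha^\perp$. We
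have
\begin{align*}
 T_jf(\x)&=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,
 \frac{f(\x)-f(\sigma_\alpha\x)}{\la\alpha,\x\ra},\\
 \Delta_kf(\x)&=\sum_{j=1}^NT_j^2f(\x)=\Delta f(\x)+\sum_{\alpha\in R}k(\alpha)
 \left(\frac{\partial_\alpha f(\x)}{\la\alpha,\x\ra}
 -\frac{f(\x)-f(\sigma_\alpha\x)}{\la\alpha,\x\ra^2}\right).
\end{align*}
If $\varphi$ is $G$-invariant, the second formula gives
\begin{equation}\label{eq:Leibniz}
 \Delta_k(\varphi f)=\varphi\Delta_kf+2\la\nabla\varphi,\nabla f\ra
 +f\Delta_k\varphi .
\end{equation}
The operator $H_0=-\Delta_k$ is essentially self-adjoint on $C_c^\infty(\R^N)$;
see~\cite{AH}. Write $\|\cdot\|_p$ for the norm of $L^p(dw)$. The reflection
terms contribute a nonnegative amount to the quadratic form, so the ordinary
gradient satisfies
\begin{equation}\label{eq:gradient}
 \|\nabla f\|_2^2\leq\la H_0f,f\ra .
\end{equation}

The Dunkl kernel $E$ is determined by
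$T_jE(\cdot,\mathbf y)=y_jE(\cdot,\mathbf y)$ and $E(0,\mathbf y)=1$. It is
symmetric, and $E(g\x,g\mathbf y)=E(\x,\mathbf y)$,
$E(z\x,\mathbf y)=E(\x,z\mathbf y)$ for $g\in G$, $z\in\mathbb C$. By R\"osler's
theorem~\cite{R99},
\[
 E(\x,\mathbf y)=\int e^{\la\eta,\mathbf y\ra}\,d\mu_\x(\eta),
 \qquad\x\in\R^N,\quad\mathbf y\in\mathbb C^N,
\]
where $\mu_\x$ is a probability measure on the convex hull of $G\x$.

The Dunkl transform $\mathcal F$ is unitary on $L^2(dw)$ and turns $H_0$ into
multiplication by $\|\xi\|^2$. For $\re z>0$ it maps $e^{-z\|\xi\|^2}$ to
$(2z)^{-\NN/2}e^{-\|\x\|^2/(4z)}$. A Dunkl translate of a radial function is an
average of the values of that function~\cite{R03}. Hence, for a Schwartz
function $\psi$,
\begin{equation}\label{eq:radial}
 \|\psi(H_0)\|_{L^1\to L^\infty}
 \leq C\,\|\mathcal F^{-1}(\psi(\|\cdot\|^2))\|_\infty .
\end{equation}

\subsection{Polar coordinates}

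Let $\mathbb S$ be the unit sphere, and write $dw=r^{\NN-1}dr\,d\varsigma$. The
space $L^2(\mathbb S,d\varsigma)$ is the orthogonal sum of the spaces of
$h$-harmonics of degree $l\geq0$. Let $\Lambda\geq0$ be the operator equal to
$(l+\NN/2-1)^2$ on the $l$th space. For a function $u$ on $\R^N\setminus\{0\}$
put
\[
 \widetilde u(t,\omega)=e^{(\NN-2)t/2}u(e^t\omega),
 \qquad t\in\R,\quad\omega\in\mathbb S .
\]
This substitution carries $\|\x\|^2\Delta_k$ to $\partial_t^2-\Lambda$.

Let $\HH=L^2(\R\times\mathbb S,dt\,d\varsigma)$. Its norm is denoted by
$\|\cdot\|$, the norm over $I\times\mathbb S$ by $\|\cdot\|_I$, and $\partial_t$
by a prime. Let $\HH^i$ be the domain of $(1-\partial_t^2+\Lambda)^{i/2}$, and
define $\HH^i_{\rm loc}$ by means of cutoffs in $t$. Put
\[
 I_j=[j-1,j+1],\qquad
 \Omega_j=\{\x:\log\|\x\|\in I_j\},\qquad
 \widetilde V(t,\omega)=e^{2t}V(e^t\omega).
\]
A \emph{weak solution} of $Lu=\lambda^2u$ is a function with
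$\widetilde u\in\HH^1_{\rm loc}$ that satisfies the equation in the sense of
distributions on $\R^N\setminus\{0\}$. The first condition says that $u$ belongs
to the form domain of $H_0$ locally, away from the origin.

The extension operator is
\[
 \mathcal E_\lambda g(\x)=\int_{\mathbb S}E(i\lambda\omega,\x)g(\omega)\,
 d\varsigma(\omega).
\]
It maps an $h$-harmonic $Y$ of degree $l$ to
$c\,i^l(\lambda r)^{1-\NN/2}J_{l+\NN/2-1}(\lambda r)Y(\omega)$, with $c$
independent of $l$. Weber's second exponential integral \cite[\S13.31]{Watson}
gives $\int_0^rJ_p(t)^2t\,dt\leq Cr$ uniformly in $p\geq0$. Therefore
\begin{equation}\label{eq:AH}
 \|\mathcal E_\lambda g\|_{L^2(B(0,r),dw)}\leq Cr^{1/2}\|g\|_{L^2(d\varsigma)},
\end{equation}
locally uniformly in $\lambda>0$.

\subsection{Exponents}

In Sections~\ref{sec:restriction}--\ref{sec:scattering} we fix $s$ and $\theta$
such that
\begin{equation}\label{eq:theta}
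 s>\frac\nn2,\qquad\frac{\nn}{2s}\leq\theta\leq\frac{\nn+1}{2s},
 \qquad\theta<1,
\end{equation}
and we put
\[
 q=\frac{2s}{s-1},\qquad
 \kappa=1-\theta-\frac{2\gamma}s,\qquad
 \nu=1+\theta-\frac\nn s>0,\qquad
 \varepsilon_j=e^{j\kappa}\|V\|_{L^s(\Omega_j,dw)}.
\]
Note that $s\leq s_*$ is equivalent to $1-2\gamma/s\leq(\nn+1)/(2s)$. Since
$\gamma>0$, we can choose $\theta$ in~\eqref{eq:theta} so that
\begin{equation}\label{eq:kappa}
 \kappa\leq0\quad\text{if }s\leq s_*,\qquad
 \kappa<0\quad\text{if }s<s_* .
\end{equation}
All constants may depend on $R$, $k$, $s$ and $\theta$.

\section{Restriction estimates away from the origin}\label{sec:restriction}

\subsection{Spectral windows}

On an annulus, the dimension in Tomas's estimate drops from $\NN$ to $\nn$.

\begin{lemma}\label{lem:window}
Let $K>1$, $\lambda>0$ and $\mu\geq\max(1,\lambda)/K$. If $f\in\mathcal D(H_0)$
is supported in $\{1/K\leq\|\x\|\leq K\}$, then
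\begin{equation}\label{eq:window}
 \|f\|_q^2\leq C_K\,\lambda^{\nn/s-2\theta}\mu^\theta
 \left(\|f\|_2^2+\mu^{-2}\|(\Delta_k+\lambda^2)f\|_2^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\mathbf a\neq0$. Let $\Delta_k^{\mathbf a}$ and $dw_{\mathbf a}$ be the
Dunkl Laplacian and the measure on $\R^N$ associated with the subsystem
$R\cap\mathbf a^\perp$. By~\eqref{eq:gamma}, its homogeneous dimension $D$ is at
most $\nn$. We first prove~\eqref{eq:window} for this subsystem, without any
condition on the support.

Split the integral
\[
 \left(1+\mu^{-2}(\Delta_k^{\mathbf a}+\lambda^2)^2\right)^{-1}
 =\frac\mu2\int_\R e^{-\mu|t|}e^{-it(\Delta_k^{\mathbf a}+\lambda^2)}\,dt
\]
into pieces $M_T$, $T\in2^{\mathbb Z}$, by inserting a smooth partition of unity
$\psi(t/T)$ with $\psi$ supported in $\{1/2\leq|t|\leq2\}$. The $L^2$ norm of
$M_T$ is at most $C\mu Te^{-\mu T/2}$. The inverse transform of its symbol is
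\[
 \frac\mu2\int\psi(t/T)e^{-\mu|t|}(-2it)^{-D/2}
 e^{-i(\lambda^2t+\|\x\|^2/(4t))}\,dt .
\]
Rescale $t$ by $T$. If $\|\x\|^2\leq\lambda^2T^2/2$, the first derivative of the
phase is monotone on each half of the support and is at least $\lambda^2T/2$ in
modulus. Otherwise the second derivative is at least $c\lambda^2T$ in modulus.
Van der Corput's lemma and~\eqref{eq:radial} give
\[
 \|M_T\|_{L^1\to L^\infty}
 \leq C\mu T^{1-D/2}(1+\lambda^2T)^{-1/2}e^{-\mu T/4}.
\]
We interpolate, using $1-2/q=1/s$. By~\eqref{eq:theta} and $\mu\geq1/K$,
\[
 T^{-D/(2s)}\leq T^{-\nn/(2s)}(1+K\mu T),\qquad
 (1+\lambda^2T)^{-1/(2s)}\leq(\lambda^2T)^{\nn/(2s)-\theta}.
\]
Hence
\[
 \|M_T\|_{L^{q'}\to L^q}\leq C_K\lambda^{\nn/s-2\theta}\mu^\theta\,
 (\mu T)^{1-\theta}(1+\mu T)e^{-\mu T/4}.
\]
These bounds are summable in $T$, because $\theta<1$. The $TT^*$ argument now
proves~\eqref{eq:window} for the subsystem.

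We return to $R$. By density we may assume that $f$ is smooth, at the cost of
doubling $K$. Let $\chi$ be a smooth function of $\|\x-\mathbf a\|$ which equals
one near $\mathbf a$ and whose support meets only mirrors through $\mathbf a$.
On this support $dw\simeq dw_{\mathbf a}$. Moreover, \eqref{eq:Leibniz} for the
subsystem gives
\[
 |(\Delta_k^{\mathbf a}+\lambda^2)(\chi f)|
 \leq C\Bigl(|(\Delta_k+\lambda^2)f|+\|\nabla f\|+\sum_{g\in G}|f\circ g|\Bigr)
 \mathbf 1_{\operatorname{supp}\chi}.
\]
By~\eqref{eq:gradient},
$\|\nabla f\|_2^2\leq\lambda^2\|f\|_2^2+\|f\|_2\|(\Delta_k+\lambda^2)f\|_2$. It
follows that $\|\chi f\|_q^2$ is bounded by the right-hand side
of~\eqref{eq:window}. Finitely many of the sets $\{\chi=1\}$ cover the annulus.
\end{proof}

\subsection{The extension operator}

\begin{lemma}\label{lem:extension}
Locally uniformly in $\lambda>0$, we have, for $j\geq0$,
\[
 \|\mathcal E_\lambda g\|_{L^q(\Omega_j,dw)}
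 +e^{-j}\|\partial_\lambda\mathcal E_\lambda g\|_{L^q(\Omega_j,dw)}
 \leq Ce^{j\kappa/2}\|g\|_{L^2(d\varsigma)} .
\]
\end{lemma}

\begin{proof}
Let $\|g\|_{L^2(d\varsigma)}=1$, $r=e^j$, $u=\mathcal E_\lambda g$ and
$u_1=\partial_\lambda u=\lambda^{-1}\la\x,\nabla u\ra$. Then
$(\Delta_k+\lambda^2)u=0$ and $(\Delta_k+\lambda^2)u_1=-2\lambda u$. For smooth
$U$ and a real radial cutoff $\chi$, \eqref{eq:Leibniz} and~\eqref{eq:gradient}
yield the Caccioppoli inequality
\[
 \|\nabla(\chi U)\|_2^2\leq\re\la-\Delta_kU,\chi^2U\ra+\|U\nabla\chi\|_2^2 .
\]
Apply it first to $u$ and then to $u_1$, starting from~\eqref{eq:AH}. For both
$U=u$ and $U=u_1/r$ we find that $U$, $\nabla U$ and $r(\Delta_k+\lambda^2)U$
have norms at most $Cr^{1/2}$ in $L^2(B(0,e^2r),dw)$.

Now take $\chi=1$ on $\Omega_0$, supported in $\{e^{-2}\leq\|\x\|\leq e^2\}$.
Lemma~\ref{lem:window}, applied to $\chi(\x)U(r\x)$ with frequency $\lambda r$
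and with $\mu=r$, gives
\[
 \|U\|_{L^q(\Omega_j,dw)}^2\leq Cr^{2\NN/q}\,r^{\nn/s-\theta}\,r^{1-\NN}
 =Cr^\kappa .\qedhere
\]
\end{proof}

\section{Local estimates for conjugated operators}\label{sec:local}

Let $1\leq\rho\leq\lambda$ and $m=\rho^{1/2}\lambda$, so that
$\lambda\leq m\leq\lambda^2$. Let $a,b$ be smooth real functions on $\R$ with
\begin{equation}\label{eq:coefficients}
 |a^{(i)}|\leq K\rho\quad(0\leq i\leq3),\qquad|b|+|b'|\leq K\lambda^2 .
\end{equation}
Constants in this section depend on $K$, but not on $\rho$ or $\lambda$. Put
\[
 S=\partial_t^2-\Lambda+b,\qquad A=-2a\partial_t-a' .
\]
The operator $S$ is self-adjoint on $\HH^2$, and $A$ is skew-symmetric.
Integration by parts gives, for $f,g\in\HH^2$,
\begin{equation}\label{eq:form}
 \mathcal C(f,g):=\la Af,Sg\ra+\la Sf,Ag\ra
 =4\la a'f',g'\ra+\la(2ab'-a''')f,g\ra .
\end{equation}
Let $X$ be the space $\HH^1$ with the norm $\|v\|_X=\|(m+|S|)^{1/2}v\|$, and let
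$X^*\supset\HH$ be its dual. Since
$\|v'\|^2\leq-\la Sv,v\ra+K\lambda^2\|v\|^2$, we have
\begin{equation}\label{eq:derivative}
 \|v'\|+\lambda\|v\|\leq C\lambda m^{-1/2}\|v\|_X=C(m/\rho)^{1/2}\|v\|_X .
\end{equation}

\subsection{A commutator estimate}

The next lemma replaces the microlocal parametrix. Although $A$ is not small, it
can be ignored at the price of an $L^2$ error.

\begin{lemma}\label{lem:commutator}
For $v\in X$,
\begin{equation}\label{eq:regularity}
 \|v\|_X\leq C\left(\|(S\pm A)v\|_{X^*}+m^{1/2}\|v\|\right).
\end{equation}
For every $F\in X^*$ there are $z\in X$ and $g\in\HH$ such that
\begin{equation}\label{eq:parametrix}
 (S+A)z=F+g,\qquad\|z\|_X+m^{-1/2}\|g\|\leq C\|F\|_{X^*}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:coefficients}--\eqref{eq:derivative},
$|\mathcal C(f,g)|\leq Cm\|f\|_X\|g\|_X$. Consider the bounded operator
\[
 \Phi=\arctan(S/m)=\frac12\int_m^\infty
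 \left((S-iy)^{-1}+(S+iy)^{-1}\right)dy,
\]
where the integral converges strongly. Put $f_y=(S-iy)^{-1}v$ and
$g_y=(S+iy)^{-1}v$. Insert $Sf_y=v+iyf_y$ and $Sg_y=v-iyg_y$ into the definition
of $\mathcal C$. The terms containing $y$ cancel because $A$ is skew-symmetric,
and we obtain
\[
 \re\mathcal C(f_y,g_y)=-\re\la Av,f_y+g_y\ra .
\]
Since $(m+|x|)\int_m^\infty(x^2+y^2)^{-1}dy\leq1+\pi/2$ for real $x$, it follows
that
\[
 |\re\la Av,\Phi v\ra|
 \leq Cm\int_m^\infty\Bigl\la\frac{m+|S|}{S^2+y^2}\,v,v\Bigr\ra\,dy
 \leq Cm\|v\|^2 .
\]
On the other hand, $x\arctan(x/m)\geq\frac\pi4(|x|-m)$. Consequently,
\[
 \frac\pi4\|v\|_X^2\leq\re\la(S\pm A)v,\Phi v\ra+Cm\|v\|^2 .
\]
As $\|\Phi v\|_X\leq\frac\pi2\|v\|_X$, this proves~\eqref{eq:regularity}.

By~\eqref{eq:regularity}, the functional $((S-A)v,v)\mapsto\la F,v\ra$ is bounded
by $C\|F\|_{X^*}$ on a subspace of $X^*\oplus\HH$, where the norm of the second
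summand is multiplied by $m^{1/2}$. The Hahn--Banach theorem
gives~\eqref{eq:parametrix}.
\end{proof}

\subsection{The potential term}

\begin{lemma}\label{lem:potential}
Suppose in addition that $b=e^{2t}+a^2\geq\lambda^2/K$ on $[j-2,j+2]$. Then, for
$v\in X$,
\[
 \|v\|^2_{L^q(I_j\times\mathbb S)}\leq C\lambda^{-\nu}\|v\|_X^2,
 \qquad
 \|\mathbf 1_{I_j}\widetilde Vv\|_{X^*}
 \leq C\varepsilon_j\,(e^j/\lambda)^\nu\|v\|_X .
\]
\end{lemma}

\begin{proof}
Assume first that $v\in\HH^2$. Choose cutoffs $\varphi_i(t)$ such that the sets
$\{\varphi_i=1\}$ cover $I_j$ and $|\varphi_i'|^2+|\varphi_i''|\leq C\rho$. We
take their supports to be subintervals of $[j-2,j+2]$ of length at most
$\rho^{-1/2}$, with bounded overlap. Fix
$t_i\in\operatorname{supp}\varphi_i$ and put
$\lambda_i^2=b(t_i)e^{-2(t_i-j)}\simeq\lambda^2$. On
$\operatorname{supp}\varphi_i$,
\[
 |b(t)-\lambda_i^2e^{2(t-j)}|=|a(t)^2-a(t_i)^2e^{2(t-t_i)}|
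 \leq C\rho^{3/2}\leq Cm .
\]
By~\eqref{eq:derivative},
$\rho^{1/2}\|v'\|+\rho\|v\|\leq C(m\|v\|+\|Sv\|)$. Hence
\[
 \sum_i\|(\partial_t^2-\Lambda+\lambda_i^2e^{2(t-j)})(\varphi_iv)\|^2
 \leq C\left(m^2\|v\|^2+\|Sv\|^2\right).
\]
In the variable $\x=e^{t-j}\omega$, the operator on the left is
$\|\x\|^2(\Delta_k+\lambda_i^2)$, acting on a fixed annulus. Apply
Lemma~\ref{lem:window} to each piece and sum, using $q\geq2$. We get
\[
 \|v\|^2_{L^q(I_j\times\mathbb S)}\leq C\lambda^{\nn/s-2\theta}\mu^\theta
 \left(\|v\|^2+\mu^{-2}\|Sv\|^2\right),\qquad\mu\geq m .
\]

For $v\in X$ and $l\geq0$, let $v_l$ be the spectral component of $v$ on which
$2^lm\leq m+|S|<2^{l+1}m$. Taking $\mu=2^lm$, we obtain
\[
 \|v_l\|^2_{L^q(I_j\times\mathbb S)}
 \leq C\lambda^{\nn/s-2\theta}(2^lm)^{\theta-1}\|v\|_X^2 .
\]
Since $\theta<1$ and $m\geq\lambda$, summing the norms gives the first estimate.
The second follows from the first, H\"older's inequality, and
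\[
 \|\widetilde V\|_{L^s(I_j\times\mathbb S)}
 \simeq e^{j(2-\NN/s)}\|V\|_{L^s(\Omega_j,dw)}=\varepsilon_je^{j\nu}.\qedhere
\]
\end{proof}

In particular, functions in $\HH^1_{\rm loc}$ are locally in $L^q$, so the term
$Vu$ in the definition of a weak solution is well defined.

\section{Carleman estimates and absence of positive eigenvalues}

Let $h$ be a smooth real function of $t$, and put $a=h'$ and $b=e^{2t}+a^2$.
Then
\[
 P:=e^h(\partial_t^2-\Lambda+e^{2t})e^{-h}
 =(\partial_t^2-\Lambda+b)+(-2a\partial_t-a').
\]

\subsection{Stability of Carleman estimates}

\begin{proposition}\label{prop:stability}
Let $K>1$ and $j_0\in\mathbb Z$, and let $m(t)$ be a positive function. Suppose
that for every $j\geq j_0$ there are numbers $1\leq\rho_j\leq\lambda_j$ such
that, with $m_j=\rho_j^{1/2}\lambda_j$,
\[
 |a^{(i)}|\leq K\rho_j\ \ (0\leq i\leq3),\qquad
 K^{-1}\leq\frac b{\lambda_j^2}\leq K,\qquad K^{-1}\leq\frac m{m_j}\leq K
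 \qquad\text{on }[j-3,j+3].
\]
There are $\delta_0,C>0$, depending only on $K$, such that the following holds
whenever
\[
 \delta:=\sup_{j\geq j_0}\varepsilon_j(e^j/\lambda_j)^\nu\leq\delta_0 .
\]
Let $v\in\HH^1_{\rm loc}$, and assume that $g=(P-\widetilde V)v$ is locally
square integrable.
\begin{enumerate}[\rm(a)]
 \item For $j\geq j_0$,
 \[
  \|v'\|_{[j,j+1]}\leq C\left(\|g\|_{[j-1,j+2]}+\|mv\|_{[j-1,j+2]}\right).
 \]
 \item Assume that
 \begin{equation}\label{eq:free_Carleman}
  \|mf\|\leq K\|Pf\|
 \end{equation}
 for all $f\in\HH^2$ with compact support in $\{t>j_0-3\}$. If $v$ has compact
 support in $\{t\geq j_0\}$, then $\|mv\|\leq C\|g\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Multiply $a$ and $b$ by a cutoff that equals one on $[j-2,j+2]$ and is supported
in $[j-3,j+3]$. Section~\ref{sec:local} applies to the resulting operator, which
agrees with $P$ on $[j-2,j+2]$. Let $X_j$ be the associated space.

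Take a partition of unity $\chi_j$ by translates of one function, with
$\operatorname{supp}\chi_j\subset I_j$. Then
\[
 P(\chi_jv)=\widetilde V\chi_jv+\chi_jg+2(\chi_j'v)'-(\chi_j''+2a\chi_j')v .
\]
By~\eqref{eq:derivative} and duality, the last two terms have norm at most
$Cm_j^{1/2}\|v\|_{I_j}$ in $X_j^*$. We apply~\eqref{eq:regularity}, and absorb
the potential term by Lemma~\ref{lem:potential}. This gives
\begin{equation}\label{eq:local}
 m_j^{1/2}\|\chi_jv\|_{X_j}\leq C\left(\|g\|_{I_j}+\|mv\|_{I_j}\right).
\end{equation}
Part (a) follows from~\eqref{eq:derivative}.

For (b), let $z_j,g_j$ be given by~\eqref{eq:parametrix} with
$F=\widetilde V\chi_jv$, $j\geq j_0$. Only finitely many of them are nonzero.
Choose translates $\psi_j$ of one cutoff, with $\psi_j=1$ on $I_j$ and
$\operatorname{supp}\psi_j\subset[j-2,j+2]$. Then $z=\sum_j\psi_jz_j$ satisfies
\[
 Pz=\widetilde Vv+g_*,\qquad g_*=\sum_j\left(\psi_jg_j+[P,\psi_j]z_j\right).
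\]
From \eqref{eq:derivative}, \eqref{eq:parametrix}, Lemma~\ref{lem:potential}
and~\eqref{eq:local} we obtain
\[
 \|mz\|^2+\|g_*\|^2\leq C\delta^2\sum_jm_j\|\chi_jv\|_{X_j}^2
 \leq C\delta^2\left(\|g\|^2+\|mv\|^2\right).
\]
The function $v-z\in\HH^1$ has compact support, and $P(v-z)=g-g_*\in\HH$. It
therefore belongs to $\HH^2$, and~\eqref{eq:free_Carleman} gives
\[
 \|mv\|\leq\|mz\|+K\|g-g_*\|\leq C\|g\|+C\delta\|mv\| .
\]
The last term is absorbed if $\delta_0$ is small.
\end{proof}

\subsection{The uniqueness theorem}

\begin{theorem}\label{thm:absence}
Let $s,\theta$ satisfy~\eqref{eq:theta}. Let
$V\in L^s_{\rm loc}(\R^N\setminus\{0\},dw)$ be complex-valued, with
$\varepsilon_j\to0$ as $j\to+\infty$. Suppose that $u$ is a weak solution of
$Lu=\lambda^2u$, where $\lambda>0$, and that
\[
 \int_{\|\x\|>1}|u(\x)|^2\|\x\|^{-2\beta}\,dw(\x)<\infty
 \qquad\text{for some }0\leq\beta<\tfrac12 .
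\]
Then $u=0$.
\end{theorem}

\begin{proof}
After a dilation, $\lambda=1$. Then
$(\partial_t^2-\Lambda+e^{2t}-\widetilde V)\widetilde u=0$, and
$e^{(1-\beta)t}\widetilde u$ is square integrable on $\{t>0\}$.
Proposition~\ref{prop:stability}(a), with $h=0$, $\rho_j=1$ and $\lambda_j=e^j$,
gives
\begin{equation}\label{eq:Caccioppoli}
 \|\widetilde u'\|_{[n,n+1]}\leq Ce^n\|\widetilde u\|_{[n-1,n+2]}
 \qquad\text{for large }n .
\end{equation}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1,\infty)$. Suppose that $h$ is a weight to which
Proposition~\ref{prop:stability}(b) applies, and that $e^{h+t}\widetilde u$ is
square integrable on $\{t>0\}$. Assume also that $h'$ is bounded. Take
\[
 v=\chi(t-j_0)(1-\chi(t-n))e^h\widetilde u .
\]
By~\eqref{eq:Caccioppoli}, the contribution of $[n,n+1]$ to $(P-\widetilde V)v$
tends to zero in $\HH$ as $n\to\infty$. Hence
\begin{equation}\label{eq:applied}
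 \|me^h\widetilde u\|_{[j_0+1,\infty)}
 \leq C\,\bigl\|e^h(|\widetilde u|+|\widetilde u'|)\bigr\|_{[j_0,j_0+1]} .
\end{equation}
We use~\eqref{eq:applied} with two families of weights.

\emph{Step 1: decay of every polynomial order.}
Fix $\tau>0$ and a smooth nonincreasing function $a_0$ equal to $\tau$ on
$(-\infty,0]$ and to $-\beta$ on $[1,\infty)$. Put
\[
 a=a_0(\cdot-T),\qquad\rho_j=1,\qquad\lambda_j=e^j,\qquad m=e^t .
\]
Choose $c$ with $2\beta<c<1$. For compactly supported $f\in\HH^2$, integration by
parts gives
\[
 -\re\la Pf,f'+cf\ra=\la(2a+c)f',f'\ra+c\|\Lambda^{1/2}f\|^2
 +\bigl\la\bigl((1-c)e^{2t}+aa'-\tfrac12a''-ca^2\bigr)f,f\bigr\ra .
\]
If $f$ is supported in $\{t>j_0-3\}$ and $j_0$ is large, the right-hand side is
at least a constant times $\|f'\|^2+\|e^tf\|^2$.
Thus~\eqref{eq:free_Carleman} holds. All the hypotheses on the weight are
satisfied with $K$ independent of $T$ and of large $j_0$. We may therefore fix
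$j_0$ so large that also $\delta\leq\delta_0$.

Normalize $h(j_0)=0$. Since $h'=-\beta$ near $+\infty$,
estimate~\eqref{eq:applied} is available, and its right-hand side does not depend
on $T>j_0+1$. Letting $T\to\infty$, we see that $e^{\tau t}\widetilde u$ is
square integrable on $\{t>0\}$. Here $\tau$ was arbitrary.

\emph{Step 2: vanishing.}
Fix any $j_0\in\mathbb Z$. For large $\tau$ put
\[
 a(t)=\frac{\tau}{1+\tau^{1/2}e^{-t/2}},\qquad\rho_j=a(j),\qquad
 \lambda_j^2=b(j),\qquad m=(ab)^{1/2}.
\]
Then $a'=\frac a2(1-a/\tau)>0$ and $|a^{(i)}|\leq Ca$ for $i\leq3$. Moreover,
$a(j_0-3)\to\infty$ as $\tau\to\infty$. If $e^t\leq\tau$, then $a\leq\tau/2$, and
so $2aa'\geq a^2/2$. If $e^t\geq\tau$, then $a\leq e^t$. In both cases
$b'\geq b/2$. By~\eqref{eq:form},
\[
 \|Pf\|^2\geq\mathcal C(f,f)\geq\la a(b-C)f,f\ra\geq\tfrac12\|mf\|^2
\]
for $f$ as in~\eqref{eq:free_Carleman} and large $\tau$. Thus the hypotheses on
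the weight hold with $K$ independent of $\tau$.

We have $e^j\leq\lambda_j$ and $\varepsilon_j\to0$, and $\lambda_j\to\infty$ as
$\tau\to\infty$ for each fixed $j$. Hence $\delta\to0$ as $\tau\to\infty$. Since
$0<h'<\tau$, Step~1 allows us to use~\eqref{eq:applied}. Both $h$ and $m$ are
increasing, so
\[
 m(j_0+1)\,\|\widetilde u\|_{[j_0+1,\infty)}
 \leq C\,\bigl\||\widetilde u|+|\widetilde u'|\bigr\|_{[j_0,j_0+1]} .
\]
Letting $\tau\to\infty$ gives $\widetilde u=0$ for $t>j_0+1$. As $j_0$ is
arbitrary, $u=0$.
\end{proof}

\begin{corollary}\label{cor:absence}
Let $\nn/2<s\leq s_*$, and let $V\in L^s(dw)$ be complex-valued. For $\lambda>0$,
the equation $Lu=\lambda^2u$ has no nonzero weak solution in $L^2(dw)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:kappa} we can choose $\theta$ with $\kappa\leq0$. Then
$\varepsilon_j\to0$, and Theorem~\ref{thm:absence} applies.
\end{proof}

\section{Wave operators and absolute continuity}\label{sec:scattering}

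Let $V\in L^s(dw)$ be real, with $s>\NN/2$. Write $M=|V|^{1/2}$ and
$\Theta=\operatorname{sgn}V$. By~\eqref{eq:radial} and interpolation,
$\|e^{-tH_0}\|_{L^2\to L^q}\leq Ct^{-\NN/(4s)}$. Hence $(H_0+1)^{-1/2}$ maps
$L^2(dw)$ to $L^q(dw)$, and $M(H_0+1)^{-1/2}$ is bounded. It is also compact, by
approximation, because $Me^{-tH_0}$ is a Hilbert--Schmidt operator when $M$ is
bounded and compactly supported. We define $L$ as the form sum of $H_0$ and $V$.

We use the Kato--Lavine theory of local smoothness in the following form; see
\cite[Theorems XIII.30 and XIII.31]{RS}. Suppose that $M(H_0-z)^{-1}M$ and
$M(L-z)^{-1}M$ are uniformly bounded for $\re z$ in a bounded open interval $I$
and small $\operatorname{Im}z\neq0$. Then the wave operators exist on the range
of $\mathbf 1_I(H_0)$ and map it unitarily onto the range of $\mathbf 1_I(L)$.

\begin{theorem}\label{thm:scattering}
Let $\NN/2<s<s_*$, and let $V\in L^s(dw)$ be real. Then the wave operators
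$W_\pm$ exist and are unitary from $L^2(dw)$ onto the range of
$\mathbf 1_{(0,\infty)}(L)$. Consequently, the restriction of $L$ to this range
is unitarily equivalent to $-\Delta_k$, and the spectrum of $L$ in $(0,\infty)$
is purely absolutely continuous.
\end{theorem}

\begin{proof}
Choose $\theta$ with $\kappa<0$, and put $Z_\lambda=M\mathcal E_\lambda$. By
Lemma~\ref{lem:extension} and H\"older's inequality,
\[
 \|\mathbf 1_{\Omega_j}Z_\lambda\|
 +e^{-j}\|\mathbf 1_{\Omega_j}\partial_\lambda Z_\lambda\|\leq Ce^{j\kappa/2},
 \qquad j\geq0 .
\]
The restriction of $Z_\lambda$ to a ball is a Hilbert--Schmidt operator depending
smoothly on $\lambda$. Summing over $j$, we find that
$Z_\lambda:L^2(d\varsigma)\to L^2(dw)$ is compact and is locally H\"older
continuous in $\lambda$, of some order $\epsilon\in(0,1/2)$.

Fix $\lambda_0>0$ and a compact interval $J\subset(0,\infty)$ with $\lambda_0$ in
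its interior. Let $\Pi=1-\mathbf 1_J(H_0^{1/2})$. In polar coordinates on the
Dunkl transform side,
\[
 Q(z):=M(H_0-z)^{-1}M
 =c\int_J\frac{Z_\lambda Z_\lambda^*}{\lambda^2-z}\,\lambda^{\NN-1}d\lambda
 +M\Pi(H_0-z)^{-1}M .
\]
By the Plemelj--Privalov theorem, $Q$ extends continuously in norm from the upper
half-plane to the real points near $\lambda_0^2$. The operator
$Q_0=Q(\lambda_0^2+i0)$ is compact, and its imaginary part is a positive multiple
of $Z_{\lambda_0}Z_{\lambda_0}^*$.

We claim that $1+\Theta Q_0$ is injective. Suppose that $\phi=-\Theta Q_0\phi$.
Then $\la Q_0\phi,\phi\ra$ is real, so $Z_{\lambda_0}^*\phi=0$ and
$\|Z_\lambda^*\phi\|\leq C|\lambda-\lambda_0|^\epsilon$. We can thus define
\[
 u=c\int_J\frac{\mathcal E_\lambda Z_\lambda^*\phi}{\lambda^2-\lambda_0^2}\,
 \lambda^{\NN-1}d\lambda+\Pi(H_0-\lambda_0^2)^{-1}M\phi .
\]
The first term is smooth, and the second lies in the form domain of $H_0$. We
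have $Mu=Q_0\phi$ and $(H_0-\lambda_0^2)u=M\phi=-Vu$. Hence $u$ is a weak
solution of $Lu=\lambda_0^2u$.

For $r\geq1$, estimate the part of the integral with
$|\lambda-\lambda_0|\leq1/r$ by~\eqref{eq:AH}, and the remaining part by
Plancherel's theorem. This gives
\[
 \|u\|_{L^2(B(0,r),dw)}\leq Cr^{1/2}\int_0^{1/r}y^{\epsilon-1}dy
 +C\Bigl(\int_{1/r}^\infty y^{2\epsilon-2}dy\Bigr)^{1/2}+C
 \leq Cr^{1/2-\epsilon}.
\]
Theorem~\ref{thm:absence}, with $\beta=(1-\epsilon)/2$, shows that $u=0$. Thus
$\phi=-\Theta Mu=0$, as claimed.

By the Fredholm alternative, $1+\Theta Q_0$ is invertible. Therefore
\[
 M(L-z)^{-1}M=Q(z)(1+\Theta Q(z))^{-1}
\]
is bounded in the upper half-plane near $\lambda_0^2$, and, by taking adjoints,
in the lower half-plane. The Kato--Lavine theorem applies on a neighbourhood of
every positive energy. Since $H_0$ has trivial kernel and absolutely continuous
spectrum, the theorem follows.
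\end{proof}

\section{An embedded eigenvalue above the critical exponent}

Let $\ee$ be a unit vector at which the minimum in~\eqref{eq:gamma} is attained.
Put
\[
 \mathcal V=G\ee\cup(-G\ee),\qquad
 \zeta(\x)=\|\x\|-\max_{\mathbf v\in\mathcal V}\la\x,\mathbf v\ra .
\]
For $\zeta_0>0$, the set $\mathcal T=\{\zeta\leq\zeta_0\}$ is a union of solid
paraboloids around the rays through $\mathcal V$. In this section,
\emph{invariant} means even and $G$-invariant.

\begin{theorem}\label{thm:example}
There are $\zeta_0,r_0>0$ and a real invariant function $V\in C^\infty(\R^N)$,
supported in $\overline{B(0,r_0)}\cup\mathcal T$, such that
$|V(\x)|\leq C(1+\|\x\|)^{-1}$ and $1$ is an eigenvalue of $-\Delta_k+V$ on
$L^2(dw)$. This potential belongs to $L^s(dw)$ for every $s>s_*$.
\end{theorem}

\subsection{Parabolic coordinates}

Let $\bar\mu=|\mathcal V|^{-1}\sum_{\mathbf v\in\mathcal V}\mu_{\mathbf v}$. This
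is an invariant probability measure on the convex hull of $\mathcal V$. For
$\phi$ smooth on $[0,\infty)^2$ and $\x\neq0$, define
\[
 \mathcal A\phi(\x)=\int\phi(\xi_1,\xi_2)\,d\bar\mu(\eta),\qquad
 \xi_1=\|\x\|+\la\x,\eta\ra,\quad\xi_2=\|\x\|-\la\x,\eta\ra .
\]
The function $\mathcal A\phi$ is smooth and invariant. On the support of
$\bar\mu$ we have
\begin{equation}\label{eq:support}
 \xi_1,\xi_2\geq\zeta(\x),\qquad\max(\xi_1,\xi_2)\geq\|\x\| .
\end{equation}
Put $\bb=(\NN-1)/2$ and $\mathcal L=\xi\partial_\xi^2+\bb\partial_\xi+\xi/4$.

\begin{lemma}\label{lem:parabolic}
We have
\[
 (\Delta_k+1)\mathcal A\phi(\x)=\frac2{\|\x\|}\,
 \mathcal A\bigl((\mathcal L_{\xi_1}+\mathcal L_{\xi_2})\phi\bigr)(\x).
\]
\end{lemma}

\begin{proof}
Regard $\phi$ as a function of $r=\|\x\|$ and $y=\la\x,\eta\ra$. We claim that
$\Delta_k\mathcal A\phi=\mathcal A\mathcal D\phi$, where
\[
 \mathcal D=\partial_r^2+\frac{\NN-1}r\partial_r
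 +\frac{2y}r\partial_r\partial_y+\partial_y^2 .
\]
If $\phi=F(r)e^{ipy}$, then $\mathcal A\phi$ is $F(r)$ times the mean of
$E(\x,ip\mathbf v)$ over $\mathbf v\in\mathcal V$. In this case the claim follows
from~\eqref{eq:Leibniz}. For general $\phi$, we localize in $r$, extend $\phi$ to
a smooth compactly supported function, and use Fourier inversion in $y$. In the
variables $\xi_1=r+y$ and $\xi_2=r-y$, the operator $\mathcal D+1$ equals
$\frac2r(\mathcal L_{\xi_1}+\mathcal L_{\xi_2})$.
\end{proof}

Let $\Psi(d,\bb;z)$ be Tricomi's solution of $z\Psi''+(\bb-z)\Psi'=d\Psi$; see
\cite[Chapter 13]{DLMF}, where it is denoted by $U$. It is entire in $d$, and
$\Psi(-n,\bb;z)=(-1)^nn!L_n^{(\bb-1)}(z)$. For real $d$ and $\xi>0$ put
$f_d(\xi)=e^{i\xi/2}\Psi(d,\bb;-i\xi)$. Then, for some $c_d\neq0$ and all
$l\geq0$,
\begin{equation}\label{eq:fd}
 \mathcal Lf_d=-i\bigl(d-\tfrac\bb2\bigr)f_d,\qquad
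 f_d^{(l)}(\xi)=c_d\bigl(\tfrac i2\bigr)^le^{i\xi/2}\xi^{-d}
 \bigl(1+O(\xi^{-1})\bigr)\quad(\xi\to\infty).
\end{equation}
The eigenvalue is purely imaginary. Hence
$\mathcal L_{\xi_1}+\mathcal L_{\xi_2}$ annihilates
$f_d(\xi_1)\overline{f_d(\xi_2)}$, however large the rate of decay $d$ may be.

\subsection{R\"osler's measure near a vertex}

\begin{lemma}\label{lem:vertex}
There are a neighbourhood $O$ of $\ee$ in $\mathbb S$ and a positive continuous
function $c$ on $O$ such that
\[
 z^\gamma\int e^{-z\la\omega,\ee-\eta\ra}\,d\bar\mu(\eta)
\]
is bounded for $z>0$, $\omega\in O$, and tends to $c(\omega)$ uniformly on $O$ as
$z\to\infty$.
\end{lemma}

\begin{proof}
Choose $O$ so that $\la\omega,\ee-\mathbf v\ra\geq c_0>0$ for $\omega\in O$ and
$\mathbf v\in\mathcal V\setminus\{\ee\}$. The quantity in question is the mean of
the positive functions
\[
 F_{\mathbf v}(z)=z^\gamma e^{-z\la\omega,\ee\ra}E(z\omega,\mathbf v),
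 \qquad\mathbf v\in\mathcal V .
\]
Every $\mathbf v\in\mathcal V$ attains the minimum in~\eqref{eq:gamma}. Applying
the identity
\[
 \sum_jx_jT_jf=\la\x,\nabla f\ra
 +\frac12\sum_{\alpha\in R}k(\alpha)(f-f\circ\sigma_\alpha)
\]
to $f=E(\cdot,\mathbf v)$, we therefore obtain
\[
 F_{\mathbf v}'=-\la\omega,\ee-\mathbf v\ra F_{\mathbf v}
 +\frac1{2z}\sum_{\la\alpha,\mathbf v\ra\neq0}k(\alpha)
 F_{\sigma_\alpha\mathbf v}.
\]
Let $F_*=\sum_{\mathbf v\neq\ee}F_{\mathbf v}$. For $z\geq2\gamma/c_0$,
\[
 0\leq F_\ee'\leq\frac\gamma zF_*,\qquad
 F_*'\leq-\frac{c_0}2F_*+\frac\gamma zF_\ee .
\]
It follows that $Y=F_\ee+2\gamma F_*/(c_0z)$ satisfies $Y'\leq CY/z^2$, so
$F_\ee$ is bounded. The second inequality then gives $F_*=O(1/z)$, and the first
gives $0\leq F_\ee'\leq C/z^2$. All the bounds are uniform in $\omega\in O$.
\end{proof}

For $\x=r\omega$ with $\omega\in O$, let $\pi_\x$ be the image of
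$r^\gamma\bar\mu$ under the map $\eta\mapsto y=\la\x,\ee-\eta\ra\geq0$.
Lemma~\ref{lem:vertex} describes the Laplace transform of $\pi_\x$. Together with
the continuity theorem \cite[\S XIII.1]{Feller}, it gives
\begin{equation}\label{eq:vague}
 \pi_\x([0,Y])\leq CY^\gamma,\qquad
 \pi_\x\to\frac{c(\ee)}{\Gamma(\gamma)}\,y^{\gamma-1}dy
 \quad\text{vaguely as }r\to\infty,\ \omega\to\ee .
\end{equation}

\subsection{An approximate eigenfunction}

Fix $d>\NN$.

\begin{proposition}\label{prop:approximate}
There are $\zeta_0>0$, $r_0>1$ and a real invariant function
$u\in C^\infty(\R^N)\cap L^2(dw)$ with the following properties. The function
$F=(\Delta_k+1)u$ is supported in $\Sigma=\overline{B(0,r_0)}\cup\mathcal T$, and
$u^2+\|\nabla u\|^2>0$ on $\Sigma$. For $\x\in\mathcal T$ with
$r=\|\x\|\geq r_0$, and for every multi-index $\mathbf i$,
\begin{equation}\label{eq:tube}
 |\partial^{\mathbf i}u|+r|\partial^{\mathbf i}F|
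 \leq C_{\mathbf i}r^{-d-\gamma},
 \qquad|u|+\|\nabla u\|\geq cr^{-d-\gamma}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the exterior region.}
Let $f$ be smooth on $\R$ and equal to $f_d$ on $[\zeta_0,\infty)$; both $f$ and
$\zeta_0$ are chosen below. Put $u=\mathcal A(f\otimes\bar f)$. The map
$\eta\mapsto-\eta$ preserves $\bar\mu$ and exchanges $\xi_1$ with $\xi_2$, so $u$
is real. By~\eqref{eq:support}, $|u|\leq Cr^{-d}$, which is square integrable at
infinity. Lemma~\ref{lem:parabolic} gives
\[
 F=\frac2r\,\mathcal A(g\otimes\bar f+f\otimes\bar g),\qquad
 g=\mathcal Lf+i\bigl(d-\tfrac\bb2\bigr)f .
\]
Since $g=0$ on $[\zeta_0,\infty)$, \eqref{eq:support} shows that $F=0$ outside
$\mathcal T$.

Now let $\x=r\omega\in\mathcal T$ and $r\to\infty$. By invariance we may assume
that $\omega\to\ee$. Then
\[
 \xi_2=\zeta+y,\qquad\xi_1=2r-\zeta-y,\qquad\zeta=\zeta(\x)\in[0,\zeta_0].
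\]
We differentiate under the integral sign and use the symmetry $\eta\mapsto-\eta$
to reduce each integral to the region $\xi_1\geq r$. By~\eqref{eq:fd}
and~\eqref{eq:vague},
\[
 |\partial^{\mathbf i}u|+r|\partial^{\mathbf i}F|
 \leq Cr^{-d-\gamma}\int(1+y)^{-d}\,d\pi_\x(y)\leq Cr^{-d-\gamma}.
\]
The tails of the last integral are uniformly small, because $d>\gamma$. Moreover,
$\partial_r\xi_1=\xi_1/r\to2$ and $\partial_r\xi_2=\xi_2/r\to0$ for bounded $y$.
Thus \eqref{eq:fd} and~\eqref{eq:vague} give, with a constant $c_1\neq0$ and
uniformly in $\zeta\in[0,\zeta_0]$,
\[
 r^{d+\gamma}u=\re\bigl(c_1e^{ir}H(\zeta)\bigr)+o(1),\qquad
 r^{d+\gamma}\partial_ru=\re\bigl(ic_1e^{ir}H(\zeta)\bigr)+o(1).
\]
Here $H=\mathcal I^\gamma(e^{-i\xi/2}\bar f)$, where $\mathcal I^\gamma$ is the
Weyl integral
\[
 \mathcal I^\gamma\psi(\zeta)
 =\frac1{\Gamma(\gamma)}\int_0^\infty y^{\gamma-1}\psi(\zeta+y)\,dy .
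\]
The lower bound in~\eqref{eq:tube} therefore holds for large $r$, provided that
$H$ has no zero in $[0,\zeta_0]$.

To arrange this, fix an integer $n$ with $\gamma<n<d$. The operator
$(-\partial)^n\mathcal I^{n-\gamma}$ inverts $\mathcal I^\gamma$. Hence
$\mathcal I^\gamma(e^{-i\xi/2}\bar f_d)$ is nonzero at some point $\zeta_0>0$.
With this $\zeta_0$, every admissible $f$ has $H(\zeta_0)\neq0$. Start with any
such $f$. Since $H$ is complex-valued, there is $\psi\in C_c^\infty(\R)$ which
vanishes on $[\zeta_0,\infty)$ and is such that $H+\psi$ has no zero in
$[0,\zeta_0]$. Add $e^{i\xi/2}(-\partial)^n\mathcal I^{n-\gamma}\psi$ to
$\bar f$. This leaves $f$ unchanged on $[\zeta_0,\infty)$ and replaces $H$ by
$H+\psi$.

We now fix $r_0>1$ such that~\eqref{eq:tube} holds and $J_{\NN/2-1}(r_0)\neq0$.

\emph{Step 2: the sphere of radius $r_0$.}
For $d'>d$, let $u_{d'}$ be defined in the same way as $u$, from any smooth
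function equal to $f_{d'}$ on $[\zeta_0,\infty)$. We claim that these functions
have no common zero on the compact set
\[
 \mathcal K=\{\x:\|\x\|=r_0,\ \zeta(\x)\geq\zeta_0\}.
\]
Suppose that $\x\in\mathcal K$ is a common zero, and write $y=\la\x,\eta\ra$.
By~\eqref{eq:support},
\[
 \int e^{iy}\,\Psi(d',\bb;-i(r_0+y))\,\Psi(d',\bb;i(r_0-y))\,d\bar\mu(\eta)=0
\]
for all $d'>d$. The left-hand side is entire in $d'$, so it also vanishes for
$d'=0,-1,-2,\ldots$. We combine these identities by the Hille--Hardy formula
\cite[\S18.18]{DLMF},
\[
 \sum_{n\geq0}\frac{n!\,t^n}{(\bb)_n}L_n^{(\bb-1)}(z_1)L_n^{(\bb-1)}(z_2)
 =(1-t)^{-\bb}e^{-t(z_1+z_2)/(1-t)}\,
 {}_0F_1\Bigl(\bb;\frac{tz_1z_2}{(1-t)^2}\Bigr),\qquad|t|<1 .
\]
In our case $z_1+z_2=-2iy$ and $z_1z_2=r_0^2-y^2$. With $p=(1+t)/(1-t)$, we get
\[
 \int e^{ipy}\,{}_0F_1\bigl(\bb;-\tfrac14(1-p^2)(r_0^2-y^2)\bigr)\,
 d\bar\mu(\eta)=0 .
\]
By analyticity this holds for all $p$. Integrate over $[-1,1]$ against
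$(1-p^2)^{\bb-1}dp$. By Gegenbauer's finite integral \cite[\S12.14]{Watson}, the
integral in $p$ does not depend on $y$ and is a positive multiple of
$J_{\NN/2-1}(r_0)$. This contradicts the choice of $r_0$ and proves the claim.

By compactness, finitely many functions $u_{d_1},\ldots,u_{d_l}$ have no common
zero near $\mathcal K$. The map
$(\x,\mathbf c)\mapsto u(\x)+\sum_ic_iu_{d_i}(\x)$ is a submersion there. By
Sard's theorem, for almost every $\mathbf c\in\R^l$ the function
$u+\sum_ic_iu_{d_i}$ has no critical zero on $\mathcal K$. Replace $u$ by this
function, with $\mathbf c$ small. Since $d_i>d$, the conclusions of Step~1 remain
true. In addition, $u^2+\|\nabla u\|^2>0$ on the whole sphere $\|\x\|=r_0$, and
hence on a shell $r_1\leq\|\x\|\leq r_0$.

\emph{Step 3: the ball.}
Multiply $u$ by a smooth radial function that vanishes near the origin and equals
one for $\|\x\|\geq r_1$. Then add $c\chi$, where $\chi$ is smooth and radial,
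equals one for $\|\x\|\leq r_1$, and vanishes for $\|\x\|\geq r_0$. For small
$c$ there is no critical zero in the shell. By Sard's theorem, for almost every
$c$ there is none in $B(0,r_1)$. The resulting function has all the required
properties.
\end{proof}

\subsection{Correction along the nodal set}

The quotient $F/u$ need not be bounded near the zeros of $u$. A correction that
is quadratic in $u$ removes this defect.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
With $u$, $F$ and $\Sigma$ as in Proposition~\ref{prop:approximate}, put
\[
 \varphi=-\frac F{2(u^2+\|\nabla u\|^2)},\qquad\psi=\varphi u,\qquad
 u_*=ue^\psi,
\]
where $\varphi=0$ outside $\Sigma$. These functions are smooth, real and
invariant. We have $F+2\varphi\|\nabla u\|^2=-2\varphi u^2$. On invariant
functions $\Delta_k$ is a differential operator, and a direct calculation gives
\[
 (\Delta_k+1)u_*=Vu_*,\qquad
 V=-2\psi+2\la\nabla u,\nabla\varphi\ra+\Delta_k\psi+\|\nabla\psi\|^2 .
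\]
The potential $V$ is smooth, real, invariant and supported in $\Sigma$.

By~\eqref{eq:tube}, the function $\la\nabla u,\nabla\varphi\ra$, the function
$\psi$ and all derivatives of $\psi$ are $O(\|\x\|^{-1})$. Since
$\partial_\alpha\psi=0$ on $\alpha^\perp$, the mean value theorem gives the same
bound for $\partial_\alpha\psi/\la\alpha,\x\ra$. Thus
$|V(\x)|\leq C(1+\|\x\|)^{-1}$.

As $\psi$ and $V$ are bounded, both $u_*$ and $\Delta_ku_*$ belong to $L^2(dw)$.
By essential self-adjointness, $u_*\in\mathcal D(H_0)$. Since $u_*\not\equiv0$,
it is an eigenfunction of $L$ with eigenvalue $1$.

It remains to estimate the volume of $\mathcal T$. Let $r\geq1$. The part of the
paraboloid around $\ee$ with $r\leq\|\x\|\leq2r$ lies within distance $Cr^{1/2}$
of its axis. Its Lebesgue measure is therefore at most $Cr^{(N+1)/2}$, and the
density of $dw$ on it is at most $Cr^{2\gamma}r^{(\nn-N)/2}$. By invariance,
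\[
 w\bigl(\mathcal T\cap\{r\leq\|\x\|\leq2r\}\bigr)
 \leq Cr^{2\gamma+(\nn+1)/2}=Cr^{s_*}.
\]
Hence $\int|V|^s\,dw\leq C\sum_{j\geq0}2^{j(s_*-s)}<\infty$ for every $s>s_*$.
\end{proof}

\end{document}
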